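\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\Cl{\mathrm{Cl}}
\def\Pic{\mathrm{Pic}}
\def\rk{\operatorname{rk}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Conics on the Burkhardt quartic and ranks of rational elliptic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an elliptic fibration of Mordell--Weil rank $11$ on a rational threefold, namely on the Burkhardt quartic.
It has a Weierstrass model with an anticanonical pencil.
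We prove that every elliptic fibration with this property on a rationally connected threefold has rank at most~$13$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

An elliptic fibration comes with a natural group of birational symmetries, its Mordell--Weil group.
For a rational surface the rank of this group is at most $8$, and the bound is attained by a general pencil of plane cubics, see~\cite{SS}.
This paper deals with the same question in dimension three: how large can the rank be for a rational, or rationally connected, threefold?

Ranks of elliptic threefolds were related to singularities of hypersurfaces by Hulek and Kloosterman~\cite{HK},
and to Alexander polynomials of plane curves by Cogolludo-Agust\'in and Libgober~\cite{CL}.
The largest rank that we know from the literature in the rationally connected case is still~$8$.
It occurs for the product of a rational elliptic surface and a line, and for the threefold associated in~\cite{CL} with a plane curve of degree $12$ having $39$ cusps.
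For comparison, Calabi--Yau threefolds of rank $10$ were found by Elkies and by Grassi and Weigand, see~\cite{GW}.

Let $\sigma_k$ be the elementary symmetric polynomial of degree $k$ in $x_0,\ldots,x_5$.
The \emph{Burkhardt quartic} is the threefold
$$
\{\sigma_1=\sigma_4=0\}\subset\P^5.
$$
Todd proved in~\cite{Todd} that it is rational. Our main result is the following.

\begin{theorem}
\label{theorem:eleven}
The Burkhardt quartic has an elliptic fibration of Mordell--Weil rank~$11$. Hence so does~$\P^3$.
\end{theorem}

The fibration is constructed from a pencil of hyperplane sections whose base curve splits into two conics.
Ten of the eleven independent sections are accounted for by the planes contained in the quartic, and the last one by the conics.

To state an upper bound, recall that a \emph{Weierstrass model} $\pi\colon W\to B$ over a smooth projective surface $B$ is given by an equation
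$$
y^2=x^3+fx+g,\qquad f\in H^0(B,4L),\quad g\in H^0(B,6L),
$$
where $L$ is a divisor on $B$ and $4f^3+27g^2\ne 0$. We do not require it to be minimal.
One has $K_W\sim\pi^*(K_B+L)$. Let us say that an elliptic fibration \emph{has an anticanonical pencil} if it is birational to a Weierstrass model with
$$
h^0(W,-K_W)=h^0(B,-K_B-L)\ge 2.
$$
For instance, this holds when $B=\P^2$ and $\deg L\le 2$, and in particular for the example from~\cite{CL}.

\begin{theorem}
\label{theorem:thirteen}
An elliptic fibration with an anticanonical pencil on a rationally connected threefold has Mordell--Weil rank at most~$13$.
\end{theorem}

The fibration of Theorem~\ref{theorem:eleven} has an anticanonical pencil (see Lemma~\ref{lemma:pencil}).
Thus the largest rank in this class is $11$, $12$, or~$13$.
We do not decide which of the three values is the right one, and we prove no upper bound for fibrations without an anticanonical pencil.
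So the question asked above is not answered completely.

The main step in the proof of Theorem~\ref{theorem:thirteen} uses the modularity of Noether--Lefschetz numbers, in the spirit of~\cite{MP} and~\cite{KMPS}.
The inequality that we get from it is a relative of the bounds for abelian gauge groups that Park and Taylor~\cite{PT} derived from anomaly cancellation.

\medskip
\textbf{Notation and conventions.}
The ground field is $\C$.
An \emph{elliptic fibration} on a threefold is a dominant rational map to a surface $B$ whose generic fiber is birational to an elliptic curve $E$ over $\C(B)$.
If the threefold is rationally connected, then $E$ is not constant, so that the group $E(\C(B))$ is finitely generated.
Its rank is the \emph{Mordell--Weil rank} of the fibration.
The Picard rank of a surface $S$ is denoted by~$\rho(S)$.
The \emph{roots} of an elliptic K3 surface $S$ are the classes of square $-2$ in $\Pic(S)$ orthogonal to a fiber and to the zero section.
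They form a root system $\Phi$, whose simple roots are the components of fibers disjoint from the zero section.
By the Shioda--Tate formula, the Mordell--Weil rank of $S$ equals $\rho(S)-2-\rk\Phi$.
Our reference for elliptic surfaces is~\cite{SS}.

\section{Burkhardt quartic}
\label{section:Burkhardt}

The goal of this section is Theorem~\ref{theorem:eleven}.
Let $X$ be the Burkhardt quartic, considered as a hypersurface in $\P^4=\{\sigma_1=0\}$.
We need the following classical facts, see~\cite{Baker} and~\cite[Chapter~5]{Hunt}.
The automorphism group of $X$ is finite. The singular locus of $X$ consists of $45$ nodes, obtained from
\begin{equation}
\label{eq:nodes}
[1:-1:0:0:0:0]\quad\text{and}\quad[1:1:\omega:\omega:\omega^2:\omega^2]
\end{equation}
by permuting coordinates; here $\omega=e^{2\pi i/3}$.
For distinct indices $i,j,k$, the equations
\begin{equation}
\label{eq:planes}
x_j=\omega x_i,\qquad x_k=\omega^2x_i
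\end{equation}
define a plane contained in $X$. There are forty such planes, and every node lies on some of them.
They can be labeled by the points of $\P^3(\mathbf{F}_3)$ so that two planes meet along a line if and only if their labels are orthogonal with respect to a symplectic form.
The four planes labeled by the points of an isotropic line form a hyperplane section of~$X$.
We also need a description of the class group.

\begin{lemma}[{\cite[Theorem~1.1]{Kaloghiros}, \cite[\S2]{CPS}}]
\label{lemma:class-group}
The vector space $\Cl(X)\otimes\Q$ has dimension $16$ and is spanned by the forty planes.
The intersection matrix of the lines that they cut out on a smooth hyperplane section has rank~$16$.
\end{lemma}

Let us call a plane $\Lambda\subset\P^4$ \emph{good} if it contains no nodes of $X$, meets each of the forty planes in a single point,
and cuts out on $X$ two distinct smooth conics.
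Theorem~\ref{theorem:eleven} rests on the next two statements.

\begin{proposition}
\label{proposition:existence}
There exist a good plane $\Lambda$ and a smooth hyperplane section $S$ of $X$ containing $\Lambda\cap X$ such that $\rho(S)=17$.
The space $\Pic(S)\otimes\Q$ is spanned by the forty lines and one of the two conics.
\end{proposition}

\begin{proposition}
\label{proposition:fibration}
Such a surface $S$ has an elliptic fibration with a unique reducible fiber.
This fiber has type $\mathrm{I}_0^*$ and consists of five of the forty lines, and another of these lines is a section.
\end{proposition}

Let us first see how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:eleven}]
Let $S_\eta$ be the generic member of the pencil cut out on $X$ by the hyperplanes through $\Lambda$.
It is a smooth quartic surface over $\C(t)$, and its function field is $\C(X)$.
Let $\overline{S}_\eta$ be the same surface over the algebraic closure of $\C(t)$.
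Specialization embeds $\Pic(\overline{S}_\eta)$ isometrically into $\Pic(S)$.
The forty lines and the two conics are defined over $\C(t)$.
Therefore $\rho(\overline{S}_\eta)=17$, and the Galois group acts trivially on $\Pic(\overline{S}_\eta)$.

The six lines from Proposition~\ref{proposition:fibration} give an elliptic fibration $S_\eta\to\P^1_{\C(t)}$ with a section and a fiber of type $\mathrm{I}_0^*$.
Roots of $\overline{S}_\eta$ specialize to roots of $S$, so the root system of $\overline{S}_\eta$ is $D_4$.
Hence the Mordell--Weil rank of $\overline{S}_\eta$ equals
$$
17-2-4=11.
$$
A section is the only effective divisor in its class, and so all sections are defined over $\C(t)$.
Thus $\C(X)$ is the function field of an elliptic curve of rank $11$ over a field $\C(t,s)$.
\end{proof}

It remains to prove the two propositions.
Let $S$ be any smooth hyperplane section of $X$, let $H\in\Pic(S)$ be the hyperplane class, and let $\LL$ be the set of the forty lines on $S$.
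Note that $S$ contains no nodes of $X$, and that two planes in $X$ with a single common point meet at a node.
Thus two lines of $\LL$ meet if and only if their labels are orthogonal.
There are forty isotropic lines in $\P^3(\mathbf{F}_3)$, four through each point. This gives the following relations in $\Pic(S)$, where $\ell\in\LL$:
\begin{equation}
\label{eq:sums}
\sum_{m\in\LL}m=10H,\qquad \sum_{m\in\LL}(m\cdot\ell)\,m=-2\ell+4(H-\ell)=4H-6\ell.
\end{equation}
Define a quadratic form on $\Pic(S)\otimes\Q$ by
$$
\varepsilon(D)=\frac{2}{3}(D\cdot H)^2-D^2-\frac{1}{6}\sum_{m\in\LL}(D\cdot m)^2.
$$

\begin{lemma}
\label{lemma:epsilon}
The form $\varepsilon$ has the following properties:
\begin{itemize}
\item[(i)] the span of $\LL$ is contained in the kernel of $\varepsilon$;
\item[(ii)] if $R\subset S$ is a line that is not in $\LL$, then $\varepsilon(R)=1$;
\item[(iii)] if $C\subset S$ is a conic contained in a good plane, then $\varepsilon(C)=4/3$.
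\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:sums}, the value of the associated bilinear form on a class $D$ and a line $\ell\in\LL$ is
$$
\frac{2}{3}D\cdot H-D\cdot\ell-\frac{1}{6}D\cdot(4H-6\ell)=0.
$$
This proves~(i). In cases (ii) and (iii) the curve has square $-2$, and its intersection numbers with the lines of $\LL$ equal $0$ or $1$.
By~\eqref{eq:sums}, the sum of their squares is ten times the degree of the curve. So
$$
\varepsilon(R)=\frac23+2-\frac{10}{6}=1,\qquad \varepsilon(C)=\frac83+2-\frac{20}{6}=\frac43.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lemma:good-plane}
A good plane exists.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/5}$. Let $\Lambda\subset\P^4$ be the plane with coordinates $z,u,v$ given by
$$
x_k=z+\zeta^ku+\zeta^{-k}v\quad(0\le k\le 4),\qquad x_5=-5z.
$$
Any three of the forms $x_0,\ldots,x_5$ are linearly independent on $\Lambda$.
Hence equations~\eqref{eq:planes} define a single point of $\Lambda$, and $\Lambda$ contains no nodes of the first kind in~\eqref{eq:nodes}.
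The power sums of the coordinates restrict to $\Lambda$ as
$$
p_2=30z^2+10uv,\qquad p_4=630z^4+60z^2uv+30u^2v^2.
$$
Therefore
$$
\sigma_4=\frac{p_2^2-2p_4}{8}=5\left(u^2v^2+12z^2uv-9z^4\right),
$$
and $\Lambda\cap X$ is the union of the smooth conics $uv=(-6\pm3\sqrt5)z^2$.
At a node of the second kind one has $p_2=0$ and $x_5\ne0$. This means that $uv=-3z^2\ne0$, which does not happen on these conics.
\end{proof}

Next we check that hyperplane sections of $X$ vary effectively. Their moduli were studied in~\cite{JSV}, and the argument below follows~\cite{Beauville}.

\begin{lemma}
\label{lemma:KS}
For every smooth hyperplane section $S$ of $X$, the Kodaira--Spencer map $H^0(S,N_{S/X})\to H^1(S,T_S)$ is injective.
\end{lemma}

\begin{proof}
Blowing up the planes one after another, we get a projective small resolution $\widetilde X$ of $X$.
A smooth quartic threefold has Euler characteristic $-56$, so that of $\widetilde X$ equals $-56+2\cdot45=34$.
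Since $b_2(\widetilde X)=16$ by Lemma~\ref{lemma:class-group}, we get $b_3(\widetilde X)=0$.
One has $S\sim-K_{\widetilde X}$, which gives an exact sequence
$$
0\to\Omega^2_{\widetilde X}\to T_{\widetilde X}\to T_{\widetilde X}\vert_S\to0.
$$
Here $H^1(\Omega^2_{\widetilde X})=0$, and $H^0(T_{\widetilde X})=0$ because the automorphism group of $X$ is finite.
Hence $H^0(T_{\widetilde X}\vert_S)=0$, and the assertion follows from the normal bundle sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:existence}]
Take a good plane $\Lambda_0$ and a conic $C_0\subset\Lambda_0\cap X$.
A general hyperplane through $\Lambda_0$ cuts out a smooth surface.
Indeed, by Bertini's theorem this surface can be singular only at a singular point of the curve $\Lambda_0\cap X$.
There are finitely many such points, and only one hyperplane is tangent to $X$ at each of them.

The Hilbert scheme of $X$ has dimension at least $\chi(N_{C_0/X})=2$ at the point $C_0$, and conics close to $C_0$ span good planes.
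So the pairs $(C,S)$, where $C$ is a conic in a good plane and $S\supset C$ is a smooth hyperplane section, form a family of dimension at least $3$.
Conics on a K3 surface are rigid. Therefore the surfaces $S$ also form a family of dimension at least $3$.
By Lemma~\ref{lemma:KS} and the local Torelli theorem, a very general member of a component of this family has $\rho(S)\le20-3=17$.
On the other hand, the span of $\LL$ has dimension $16$, and it does not contain $C$ by Lemma~\ref{lemma:epsilon}.
\end{proof}

From now on $\Lambda$ and $S$ are as in Proposition~\ref{proposition:existence}.
By Lemma~\ref{lemma:epsilon}, every value of $\varepsilon$ has the form $\frac43k^2$ with $k\in\Q$. In particular,
\begin{equation}
\label{eq:values}
\varepsilon(D)\ne1\quad\text{and}\quad\varepsilon(D)\ne\frac23\quad\text{for all } D\in\Pic(S).
\end{equation}

\begin{corollary}
\label{corollary:lines}
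Every line on $S$ belongs to $\LL$. If $R\subset S$ is a smooth conic and $\ell\in\LL$, then $R\cdot\ell\le1$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lemma:epsilon}(ii) and~\eqref{eq:values}.
If $R\cdot\ell\ge2$, then the plane of $R$ cuts out on $S$ a curve $R+\ell+\ell'$, where $\ell'\in\LL$.
One has $\ell'\ne\ell$, since plane sections of a smooth surface are reduced.
But the plane spanned by two intersecting lines of $\LL$ cuts out four lines on $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:fibration}]
Choose a non-isotropic line in $\P^3(\mathbf{F}_3)$.
Let $a_0,\ldots,a_3\in\LL$ correspond to its points, and let $b_0,\ldots,b_3\in\LL$ correspond to the points of its orthogonal complement.
The lines $a_i$ are pairwise disjoint, the lines $b_j$ are pairwise disjoint, and $a_i\cdot b_j=1$ for all $i$ and $j$.
The labels of $a_i$ and $b_j$ span an isotropic line, so that
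\begin{equation}
\label{eq:mij}
H=a_i+b_j+m_{ij}^++m_{ij}^-
\end{equation}
for two more lines $m_{ij}^\pm\in\LL$. These are all the remaining $32$ lines of $\LL$.
Among the eight lines chosen first, $m_{ij}^\pm$ meets only $a_i$ and $b_j$.
Summing~\eqref{eq:mij} over $i$ and $j$ and using~\eqref{eq:sums}, we obtain
\begin{equation}
\label{eq:2H}
a_0+\ldots+a_3+b_0+\ldots+b_3=2H.
\end{equation}

The divisor
$$
F=2a_0+b_0+b_1+b_2+b_3
$$
is a Kodaira configuration of type $\mathrm{I}_0^*$. Hence it is a fiber of an elliptic fibration on $S$, and $m_{10}^+$ is a section of this fibration.
Suppose that there is another reducible fiber. Since $F\cdot H=6$, it contains a smooth rational curve $R$ of degree $d\le3$.
The curve $R$ is disjoint from $F$, so~\eqref{eq:2H} gives
\begin{equation}
\label{eq:2d}
R\cdot a_1+R\cdot a_2+R\cdot a_3=2d.
\end{equation}

If $d=1$, then $R\in\LL$ by Corollary~\ref{corollary:lines}. However, no line of $\LL$ is disjoint from $F$.
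If $d=2$, then $R\cdot a_i\ge2$ for some $i$ by~\eqref{eq:2d}, contrary to Corollary~\ref{corollary:lines}.

Thus $R$ is a twisted cubic. It is an intersection of quadrics, so $R\cdot\ell\le2$ for every line $\ell\subset S$.
By~\eqref{eq:2d} we have $R\cdot a_i=2$ for $i=1,2,3$.
Now~\eqref{eq:mij} shows that the two numbers $R\cdot m_{ij}^\pm$ are $0$ and $1$ if $i\ne0$, and are $1$ and $2$ if $i=0$. Therefore
$$
\sum_{m\in\LL}(R\cdot m)^2=3\cdot4+12\cdot1+4\cdot5=44,\qquad
\varepsilon(R)=6+2-\frac{44}{6}=\frac23.
$$
This contradicts~\eqref{eq:values}.
\end{proof}

Theorem~\ref{theorem:eleven} is now proved. We finish the section by checking that Theorem~\ref{theorem:thirteen} applies to our example.

\begin{lemma}
\label{lemma:pencil}
The fibration constructed in the proof of Theorem~\ref{theorem:eleven} has an anticanonical pencil.
\end{lemma}

\begin{proof}
Write $\Lambda\cap X=C\cup C'$, and denote by $S_p$, $p\in\P^1$, the hyperplane sections containing this curve.
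We claim that all of them are reduced and irreducible. Let $Y$ be a component of some $S_p\ne S$.
Then $Y\vert_S=iC+jC'$ for some integers $i$ and $j$. By Lemmas~\ref{lemma:class-group} and~\ref{lemma:epsilon}, one has
$$
0=\varepsilon(Y\vert_S)=\frac43(i-j)^2.
$$
Hence the degree of $Y$ is divisible by $4$, and $Y=S_p$.

Let $\C(t,s)\subset\C(X)$ be the function field of the base of the fibration.
The valuation of $\C(X)$ given by $S_p$ restricts to a divisorial valuation of $\C(t,s)$, and a local parameter at $p$ is its uniformizer.
In particular, $s$ cannot be approximated to arbitrary order by elements of $\C(t)$.
So after subtracting from $s$ a function of $t$ and dividing by a power of the local parameter, we get a function whose restriction to $S_p$ is non-constant.
For almost all $p$ the function $s$ itself has this property.
Thus there is a $\P^1$-bundle $B\to\P^1$ with function field $\C(t,s)$ such that each $S_p$ dominates the corresponding fiber.

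Let $W\to B$ be the Weierstrass model that is minimal along all curves in $B$, and let $Z$ be a fiber of $B\to\P^1$.
Since $S_\eta$ is a K3 surface, one has $L\cdot Z=2$, so that $K_B+L\sim kZ$ for some integer $k$.
Suppose that $k\ge0$. Then $K_W$ has a non-zero section.
The singularities of $W$ are canonical over the complement of a finite subset of $B$, and no divisor on $X$ is mapped to a point of $B$.
Hence this section gives a non-zero section of $K_X$, which is absurd. So $k\le-1$, and $h^0(-K_B-L)\ge2$.
\end{proof}

\section{Weierstrass models}
\label{section:Weierstrass}

Here we reduce Theorem~\ref{theorem:thirteen} to the case when the base is the projective plane.
Fix an elliptic fibration on a rationally connected threefold $X$, and let $r$ be its Mordell--Weil rank.
The base is a rational surface. A pencil of rational curves on it identifies its function field with $\C(t,s)$,
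and turns $X$ into a relatively minimal elliptic surface $S_\eta$ over $\C(t)$.
As before, $\overline{S}_\eta$ denotes this surface over the algebraic closure of $\C(t)$.

\begin{lemma}
\label{lemma:K3}
Suppose that $r\ge9$ and $\chi(\OO_{S_\eta})\le2$. Then $\overline{S}_\eta$ is a K3 surface, and its root system $\Phi$ satisfies
$$
r+\rk\Phi\le17.
$$
\end{lemma}

\begin{proof}
If $\chi(\OO_{S_\eta})=0$, then the fibration is birational to the product of an elliptic surface and a line.
This surface is rational, so $r\le8$. If $\chi(\OO_{S_\eta})=1$, then $\overline{S}_\eta$ is rational, and again $r\le8$.
Hence $\overline{S}_\eta$ is a K3 surface, and we have to exclude the case $\rho(\overline{S}_\eta)=20$.

In this case $\overline{S}_\eta$ is obtained by extension of scalars from a complex K3 surface $S_0$, see~\cite{SI}, and so are its fibration and its sections.
The automorphisms of $S_0$ that preserve the fibration and the zero section form a finite group.
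Thus $X$ is birational to $(S_0\times C)/\Gamma$, where $\Gamma$ is a subgroup of this group and $C\to\P^1$ is a connected Galois cover with group $\Gamma$.
The Mordell--Weil group of $X$ consists of the $\Gamma$-invariant sections of $S_0$.

If a non-trivial element of $\Gamma$ acts trivially on the base of $S_0$, then it fixes only finitely many sections, and $r=0$.
Otherwise $r$ is the Mordell--Weil rank of the elliptic surface $S_0/\Gamma\to\P^1/\Gamma$.
Since $X$ is rationally connected, $\Gamma$ does not preserve a non-zero holomorphic $2$-form on $S_0$.
So this elliptic surface has $p_g=q=0$. Hence it is rational, and $r\le8$.
\end{proof}

The following result will be proved in Section~\ref{section:plane}.

\begin{proposition}
\label{proposition:plane}
If the fibration has a Weierstrass model over $\P^2$ with $\deg L=2$, then $r\le13$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:thirteen}]
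We may assume that $r\ge9$. Take a Weierstrass model with $h^0(-K_B-L)\ge2$.
This inequality is preserved if we push $L$, $f$, and $g$ forward by a birational morphism of smooth surfaces.
It is also preserved if we pull them back from $\P^2$ to the blow up of a point.
So we may assume that $B$ is a Hirzebruch surface, with a fiber $Z$ and a section $\Sigma$ of square $-n\le0$.
After interchanging the rulings if $n=0$ and this is necessary, the divisor $-K_B-L-Z$ has a non-zero section $u$.
Replacing $f$ and $g$ by $u^4f$ and $u^6g$, we get
$$
L\sim-K_B-Z\sim2\Sigma+(n+1)Z.
$$

If $n=0$, then $L\cdot\Sigma=1$, and Lemma~\ref{lemma:K3} applied to the pencil $|\Sigma|$ gives a contradiction.
If $n=1$, then $L$ is the pull-back of a conic in $\P^2$, and we use Proposition~\ref{proposition:plane}.

Let $n\ge2$. Apply Lemma~\ref{lemma:K3} to the pencil $|Z|$. Since $\overline{S}_\eta$ is a K3 surface and $L\cdot Z=2$, the model is minimal along $\Sigma$.
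One has $L\cdot\Sigma=1-n$. Hence $f$ and $g$ vanish along $\Sigma$ to orders at least $4-4/n\ge2$ and $6-6/n\ge3$, respectively.
So $\overline{S}_\eta$ has a fiber of type $\mathrm{I}_k^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$, or $\mathrm{II}^*$.
This gives $\rk\Phi\ge4$ and $r\le13$.
\end{proof}

\section{Pencils of lines}
\label{section:plane}

We turn to Proposition~\ref{proposition:plane}. Now $f$ and $g$ are ternary forms of degrees $8$ and $12$.
Suppose that $r\ge14$. By Lemma~\ref{lemma:K3}, the surface over a general line is a K3 surface, and its root system $\Phi$ satisfies
\begin{equation}
\label{eq:rank-Phi}
\rk\Phi\le17-r\le3.
\end{equation}

\begin{lemma}
\label{lemma:du-Val}
For all but finitely many lines in $\P^2$, the Weierstrass surface over the line is a K3 surface with at worst du Val singularities.
\end{lemma}

\begin{proof}
Let $\ell$ be a line that is not contained in the discriminant curve.
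The assertion fails for $\ell$ only if $f\vert_\ell$ and $g\vert_\ell$ vanish at some point $P$ to orders at least $4$ and $6$.
For a given point $P$ there are finitely many such lines, since otherwise the pencil of lines through $P$ contradicts Lemma~\ref{lemma:K3}.
It remains to see that only finitely many points $P$ occur.
Let $D$ be an irreducible curve along which $f$ and $g$ vanish to positive orders $i$ and $j$.
By~\eqref{eq:rank-Phi}, either $i\le1$ or $j\le2$.
At a general point of $D$, the intersection multiplicity of $\ell$ and $D$ is at most $2$. So this point does not occur.
\end{proof}

Blow up a general point $O\in\P^2$ and pull back the Weierstrass model.
We get a family $\mathcal S\to\P^1$ of K3 surfaces with at worst du Val singularities.
The relative dualizing sheaf of this family is the pull-back of $\OO_{\P^1}(1)$; in other words, its Hodge bundle has degree~$1$.

Over a dense open subset $U\subset\P^1$, the minimal resolutions of the fibers form a smooth family of elliptic K3 surfaces with root system $\Phi$.
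The classes orthogonal to the elliptic fiber and to the zero section form a local system $\HH$ of even unimodular lattices of signature $(2,18)$ on $U$.
Let $M$ be the lattice of monodromy invariant classes in $\HH$, and put $w=\rk M$.
By the global invariant cycle theorem~\cite{Deligne}, these classes come from the second rational cohomology of a smooth model of $X$.
So they are algebraic, and $M$ is negative definite.
The monodromy permutes the simple roots of $\Phi$. If there are $c$ orbits, then
\begin{equation}
\label{eq:w}
w=r+c,\qquad 14\le w\le17.
\end{equation}
The sum of the positive roots lies in $M$, and hence no root of $\Phi$ is orthogonal to $M$.
For a class $\alpha$ in $\HH$, let $\alpha_M$ be its orthogonal projection to $M\otimes\Q$, and put $\nu(\alpha)=-\alpha_M^2\ge0$.

Fix a point $p\in\P^1$ with a local parameter $t$.
After a base change $t=\tau^e$ the family has a simultaneous resolution near $p$.
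This embeds $\Phi$ into the root system $\Phi_p$ of the resolved fiber over $p$, and the local monodromy $\gamma_p$ belongs to the Weyl group of $\Phi_p$, see~\cite{Slodowy}.
Choose a local generator of the Hodge bundle. Its period over a root $\alpha\in\Phi_p$ is a holomorphic function of $\tau$ that vanishes at $0$,
and it vanishes identically if and only if $\alpha\in\Phi$.
For $\alpha\in\Phi_p\setminus\Phi$, let $m_p(\alpha)>0$ be the order of vanishing divided by $e$.
For a function $\varphi$ of one variable, put
$$
I(\varphi)=\sum_{p\in\P^1}\ \sum_{\alpha\in\Phi_p\setminus\Phi}m_p(\alpha)\,\varphi\big(\nu(\alpha)\big)-\sum_{\alpha\in\Phi}\varphi\big(\nu(\alpha)\big).
$$
This sum is finite. We are going to compute it and to estimate it from below for the non-negative function
$$
\varphi_w(x)=\left(1-\frac{12x}{w+2}\right)^2.
$$

The computation relies on the following theorem.
Let $T$ be an even lattice of signature $(2,b)$, $b\ge1$. Let $C$ be a smooth projective curve with a variation of Hodge structure of K3 type on a local system with fiber $T$,
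whose monodromy acts trivially on $T^*/T$. Denote its Hodge line bundle by $\lambda$.
For $\delta\in T^*/T$ and $h>0$, let $N(h,\delta)$ be the degree of the pull-back to $C$ of the Heegner divisor,
that is, of the divisor given on the period domain by the sum of the hyperplanes $x^\perp$ over all $x\in\delta+T$ with $x^2=-2h$.

\begin{theorem}[{\cite{KM}, \cite{Borcherds}; see also \cite{MP}, \cite{KMPS}}]
\label{theorem:NL}
The series
$$
-\deg\lambda\cdot\mathfrak e_0+\sum_{\delta\in T^*/T}\sum_{h>0}N(h,\delta)\,q^h\,\mathfrak e_\delta
$$
is a holomorphic modular form of weight $1+b/2$ for the Weil representation associated with the discriminant form of $T(-1)$.
\end{theorem}

\begin{lemma}
\label{lemma:identity}
One has $I(\varphi_w)=\dfrac{576}{w+2}-24$.
\end{lemma}

\begin{proof}
Choose a finite cover $C\to\P^1$ that kills all local monodromies. Apply Theorem~\ref{theorem:NL} to $T=M^\perp$, and divide by the degree of the cover.
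We get a modular form $(F_\delta)$ of weight $k=10-w/2$ with constant term $-\mathfrak e_0$.
Since $\HH$ is unimodular, the groups $T^*/T$ and $M^*/M$ are identified, and the theta series $(\Theta_\delta)$ of $M(-1)$ is a modular form of weight $l=w/2$ for the dual representation.

A hyperplane that does not contain the image of the period map contributes to the numbers $N(h,\delta)$ the orders of vanishing of the corresponding period.
A hyperplane that contains the image contributes $-\deg\lambda$, because its normal bundle is $\lambda^{-1}$.
Roots of $\Phi$ that lie in $M$ have zero component in $T^*$, and they are counted by the constant term, with the same coefficient.
So if $\partial=q\frac{d}{dq}$, then the coefficient of $q$ in $\sum_\delta\partial^iF_\delta\cdot\partial^j\Theta_\delta$ equals
$$
I\big((1-x/2)^i(x/2)^j\big).
$$

The sum $\sum F_\delta\Theta_\delta$ is a modular form of weight $10$ for $\mathrm{SL}_2(\Z)$ with constant term $-1$.
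So it equals $-E_{10}=-1+264q+\ldots$, and $I(1)=264$.
The second Rankin--Cohen bracket (see~\cite{Zagier})
$$
\sum_\delta\left(\frac{k(k+1)}{2}F_\delta\cdot\partial^2\Theta_\delta-(k+1)(l+1)\,\partial F_\delta\cdot\partial\Theta_\delta+\frac{l(l+1)}{2}\partial^2F_\delta\cdot\Theta_\delta\right)
$$
is a cusp form of weight $14$ for $\mathrm{SL}_2(\Z)$, and hence it vanishes. Taking the coefficient of $q$ and using $k+l=10$, we obtain
$$
I\big(33x^2-11(l+1)x+l(l+1)\big)=0.
$$
Thus $I\big(3x^2-(l+1)x\big)=-24l(l+1)$. Since
$$
\varphi_w(x)=1+\frac{12}{(l+1)^2}\big(3x^2-(l+1)x\big),
$$
we conclude that
$$
I(\varphi_w)=264-\frac{288l}{l+1}=\frac{576}{w+2}-24.\qedhere
$$
\end{proof}

For the estimate from below, consider the root systems $\Psi_p=\Phi_p\cap M^\perp$. They are disjoint from~$\Phi$.
The element $\gamma_p$ of the Weyl group of $\Phi_p$ fixes $M$ pointwise. So it belongs to the Weyl group of $\Psi_p$.

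\begin{lemma}
\label{lemma:local}
The following assertions hold:
\begin{itemize}
\item[(i)] one has $\sum_{\beta\in\Psi_p}m_p(\beta)\ge\rk(\gamma_p-1)$;
\item[(ii)] if $\gamma_p$ moves a root $\alpha\in\Phi$, then the sum of the numbers $m_p(\alpha')$ over the roots $\alpha'\in\Phi_p\setminus\Phi$ with $\nu(\alpha')=\nu(\alpha)$ is at least $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The periods of the roots of $\Psi_p$ define a map from the $\tau$-disc to the reflection representation of the Weyl group of $\Psi_p$.
It descends to a holomorphic map from the $t$-disc to the quotient by the Weyl group, which is an affine space.
The discriminant, that is, the product of all roots, vanishes on the $t$-disc to order $\sum m_p(\beta)$.
Moving the disc to make it transversal to the discriminant, we write $\gamma_p$ as a product of that many reflections. This proves~(i).

If $\gamma_p$ moves $\alpha$, then some irreducible component $\Psi$ of $\Psi_p$ is not orthogonal to $\alpha$. Let $h$ be its Coxeter number.
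The basic invariants of $\Psi$ have degrees at most $h$, and they give holomorphic functions of $t$ that vanish at $0$.
Hence $m_p(\beta)\ge1/h$ for all $\beta\in\Psi$.
The projection $\alpha_\Psi$ of $\alpha$ to the span of $\Psi$ is a non-zero weight, so that
$$
\sum_{\beta\in\Psi}(\alpha\cdot\beta)^2=2h\,|\alpha_\Psi^2|\ge h.
$$
All numbers $\alpha\cdot\beta$ equal $0$ or $\pm1$. So there are at least $h/2$ roots $\beta\in\Psi$ with $\alpha\cdot\beta=1$.
For each of them, $\pm(\alpha+\beta)$ are roots with $\nu=\nu(\alpha)$ and $m_p=m_p(\beta)$.
These roots are all distinct because $\alpha_M\ne0$. This proves~(ii).
\end{proof}

\begin{lemma}
\label{lemma:global}
One has $\sum_p\rk(\gamma_p-1)\ge42-2w$.
\end{lemma}

\begin{proof}
Let $j\colon U\to\P^1$ be the inclusion. Computing the Euler characteristic of $j_*\HH_\Q$, we get
$$
\sum_p\rk(\gamma_p-1)=2(20-w)+\dim H^1(\P^1,j_*\HH_\Q).
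$$
So we need to show that the last term is at least $2$.

Let $Y\to\mathcal S$ be a projective resolution that is an isomorphism over the smooth locus and induces the minimal resolution on general fibers.
Shrinking $U$, we may assume that the preimage $Y_U$ of $U$ is our smooth family.
Then the image of the restriction map $H^3(Y,\Q)\to H^3(Y_U,\Q)$ is isomorphic to $H^1(\P^1,j_*\HH_\Q)$, see~\cite{Zucker}.
Its kernel is spanned by the Gysin images of the first cohomology groups of resolutions of the components of $Y\setminus Y_U$, see~\cite{Deligne}.

Let $E_O$ be the smooth elliptic curve over the point $O$. The threefold $Y$ contains the exceptional divisor $E_O\times\P^1$ of the blow up of this curve.
The Gysin image of $H^1(E_O\times\P^1,\Q)$ is a two-dimensional subspace of $H^3(Y,\Q)$ on which the intersection form is non-degenerate.
A component of $Y\setminus Y_U$ is either birational to a K3 surface or disjoint from $E_O\times\P^1$.
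So our subspace is orthogonal to the kernel of the restriction map, and therefore meets it trivially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:plane}]
By~\eqref{eq:rank-Phi}, a monodromy orbit of irreducible components of $\Phi$ is of one of the following kinds.
The last column lists the values of $\nu$ on the roots of this orbit.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
root system & action on simple roots & values of $\nu$\\
\hline
$A_1$, $A_2$, $A_3$ & trivial & $2$\\
$2A_1$ & transitive & $1$ (four times)\\
$3A_1$ & transitive & $2/3$ (six times)\\
$A_2$ & non-trivial & $2$ (twice), $1/2$ (four times)\\
$A_3$ & non-trivial & $2$ (four times), $1$ (eight times)\\
\hline
\end{tabular}
\end{center}
Put $\kappa=1$ if $\Phi$ has a component $A_2$ with a non-trivial action, and put $\kappa=0$ otherwise. Set
$$
A=\sum_{\alpha\in\Phi}\varphi_w\big(\nu(\alpha)\big)-\kappa\,\varphi_w(1/2).
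$$
We have $\varphi_w\ge0$ and $\varphi_w(0)=1$, and the monodromy group is generated by local monodromies.
Thus Lemmas~\ref{lemma:local} and~\ref{lemma:global} give $I(\varphi_w)\ge42-2w-A$. By Lemma~\ref{lemma:identity}, this means that
\begin{equation}
\label{eq:final}
A\ge66-2w-\frac{576}{w+2}.
\end{equation}
For $w=14,15,16,17$ the right hand side equals $2$, $\frac{36}{17}$, $2$, $\frac{32}{19}$, respectively.
Moreover, \eqref{eq:rank-Phi} and~\eqref{eq:w} give
$$
c\le w-14,\qquad \rk\Phi\le c+17-w.
$$

If $w=14$, then $\Phi$ is empty, and $A=0$.

If $w=15$, then $c\le1$. So $\Phi$ is empty, or is one of $A_1$, $2A_1$, $3A_1$, $A_2$ with a transitive action on the simple roots.
The corresponding values of $289A$ are $0$, $98$, $100$, $486$, $461$. Thus $A<2$.

If $w=16$, then $3A_1$ with a transitive action does not occur. One has $\varphi_{16}(2)=\varphi_{16}(1)=1/9$ and $\varphi_{16}(1/2)=4/9$.
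If $\kappa=0$, then $A\le12/9$, since $\Phi$ has at most $12$ roots. If $\kappa=1$, then $\Phi$ is $A_2$ or $A_2+A_1$, and $A\le16/9$.

If $w=17$, then the monodromy acts trivially on $\Phi$, and $A\le12\cdot(5/19)^2<1$.

In each case we get a contradiction with~\eqref{eq:final}. Hence $r\le13$.
\end{proof}

Together with the reduction made in Section~\ref{section:Weierstrass}, this proves Theorem~\ref{theorem:thirteen}.

\end{document}
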